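\documentclass{amsart}
\usepackage{amssymb, amsmath}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hL}{\hat{L}}
\newcommand{\hW}{\hat{W}}
\newcommand{\hcL}{\hat{\cL}}
\newcommand{\teta}{\tilde{\eta}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\fp}{\operatorname{f.p.}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\begin{document}
\title[Exceptional Laguerre polynomials]{Multi-step Darboux transformations and exceptional Laguerre polynomials: classification and zeros}
\author{Claude}
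\date{Autonomous unpublished manuscript}

\begin{abstract}
Exceptional Laguerre polynomials are built from Wronskians of quasi-rational eigenfunctions of the Laguerre operator. We prove that these Wronskians account for every exceptional Laguerre operator, and for every even monodromy-free rational extension of the radial oscillator. For any number of Darboux steps and every real value of the parameter, we count the positive zeros of the Wronskian in terms of the signs of the formal norms, and we prove orthogonality and completeness. This gives an exhaustive list, without repetitions, of the exceptional Laguerre orthogonal polynomial systems. We also prove that all the complex zeros of each Wronskian are simple, except for finitely many values of the parameter.
\end{abstract}
\maketitle

\section{Introduction}
Exceptional orthogonal polynomials are complete systems of polynomial eigenfunctions of a Sturm--Liouville problem in which finitely many degrees are missing \cite{GKM09}. G\'omez-Ullate, Kamran and Milson \cite{GKM12} obtained a family of Laguerre type by applying two Darboux transformations to the classical operator. Its weight is $z^ke^{-z}\eta_{12}^{-2}$, where $\eta_{12}$ is a Wronskian of two Laguerre polynomials of degrees $m_1<m_2$. They proved that for $k>m_2-2$ this Wronskian has no zeros on $[0,\infty)$ and the family is orthogonal and complete. They also singled out the classification of all such families as a goal.

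The construction was extended to any number of steps by Odake and Sasaki \cite{OS} and by Dur\'an \cite{D14}; see \cite{BK} for a systematic account. Dur\'an and P\'erez \cite{D14,DP} found a necessary and sufficient condition for the weight to be regular when the parameter of the initial operator is not a negative integer. Dur\'an \cite{D21} later found further regular families at the negative integers. Garc\'ia-Ferrero, G\'omez-Ullate and Milson proved that every exceptional operator is Darboux connected to a classical one \cite{GGM19}, and classified the exceptional Jacobi operators \cite{GGM24}. In the Jacobi case, integer parameters give rise to continuous families beyond the generic Wronskian construction. Recently Masoero and Ruzza \cite{MR} determined when Laguerre Wronskians vanish at the origin and when two of them coincide; see also \cite{Zh} for integer parameters. They left open whether all even monodromy-free rational extensions of the radial oscillator come from these Wronskians. This would be the analogue of Oblomkov's theorem \cite{Ob} for the harmonic oscillator.

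Less is known about the zeros of the Wronskian. Garc\'ia-Ferrero and G\'omez-Ullate \cite{GG} counted the positive zeros when all the factorization functions are polynomials, for almost every value of the parameter in $(-1,\infty)$. Bonneux and Kuijlaars \cite{BK} observed that multiple zeros can occur. They conjectured that the zeros are simple under an additional condition, in analogy with Veselov's conjecture on Hermite Wronskians \cite{FHV}.

In this paper we settle three questions. First, the Wronskian construction is exhaustive, even if only trivial monodromy is assumed, which answers the question of \cite{MR}. Second, the regularity criterion is the vanishing case of an exact formula for the positive zeros. This formula holds for all real parameters and all choices of factorization functions, with no non-degeneracy hypothesis. Third, the zeros of every Laguerre Wronskian are simple outside a finite set of parameters.

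Several ideas in the proofs come from earlier work. The local theory of trivial monodromy is due to Duistermaat and Gr\"unbaum \cite{DG}. The dual Wronskian in Lemma~\ref{lem:neg} is modelled on Wilson's bispectral involution \cite{Wi}. Orthogonality along deformed contours appears in \cite{DP,HHV}. The principle that real poles contribute negative squares to an indefinite inner product is due to Grinevich and Novikov \cite{GN}, who used it for singular finite-gap potentials.

Section~\ref{sec:main} contains the definitions and the three main theorems. In Section~\ref{sec:fact} we prove the classification by means of rational factorizations. Section~\ref{sec:orth} treats orthogonality, completeness and the number of positive zeros. Section~\ref{sec:simple} establishes the simplicity of the zeros.

\section{Multi-step exceptional Laguerre polynomials}\label{sec:main}
We write $\N=\{0,1,2,\dots\}$, $\Z_-=\{-1,-2,\dots\}$, $\cP$ for the space of polynomials and $\cW$ for the Wronskian. For $a\in\C$, the Laguerre operator
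\[ \cL_a[y]=zy''+(a+1-z)y' \]
has the eigenfunctions
\[ \phi_n=L_n^{(a)}(z),\qquad \chi_m=e^zL_m^{(a)}(-z),\qquad n,m\in\N, \]
with eigenvalues $-n$ and $a+1+m$ respectively. Let $F,G\subset\N$ be finite sets, possibly empty, and put
\[ r=|F|,\qquad s=|G|,\qquad k=a+r+s. \]
We call $\phi_n$ ($n\in F$) and $\chi_m$ ($m\in G$) the \emph{seeds}. List them as $\varphi_1,\dots,\varphi_{r+s}$ and define
\begin{align}
 \eta=\eta^{(a)}_{F,G}&=e^{-sz}\,\cW[\varphi_1,\dots,\varphi_{r+s}],\label{eq:eta}\\
 \hL_n&=e^{-sz}\,\cW[\varphi_1,\dots,\varphi_{r+s},L_n^{(a)}],\qquad n\in\N\setminus F.\label{eq:hL}
\end{align}
The order of the seeds affects only a common sign. By Lemma~\ref{lem:deg} below, these are polynomials of degrees
\[ \ell=\sum_{n\in F}n+\sum_{m\in G}m-\binom r2-\binom s2\qquad\text{and}\qquad \ell+n-r, \]
and their leading coefficients do not depend on $a$.

For any $k\in\C$ and any non-zero polynomial $\eta$, set
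\begin{equation}\label{eq:op}
 \hcL_{k,\eta}[y]=zy''+\Big(k+1-z-2z\frac{\eta'}{\eta}\Big)y'+\frac{z\eta''+(z-k)\eta'}{\eta}\,y .
\end{equation}
\begin{defi}
The operator $\hcL_{k,\eta}$ is \emph{exceptional} if it has polynomial eigenfunctions of all but finitely many degrees. It is \emph{monodromy-free} if, for every $\lambda\in\C$, all solutions of $\hcL_{k,\eta}[y]=\lambda y$ are meromorphic near every point $\xi\ne0$.
\end{defi}
By \cite{GGM19}, the operator of any exceptional orthogonal polynomial system on a half-line can be brought to the form \eqref{eq:op}, with $k>-1$ and $\eta\neq0$ on $[0,\infty)$. This motivates the definition, but is not used in our proofs.

\begin{theorem}\label{thm:class}
Let $k\in\C\setminus\Z_-$ and let $\eta$ be a polynomial with $\eta(0)\ne0$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\hcL_{k,\eta}$ is exceptional.
\item[(ii)] $\hcL_{k,\eta}$ is monodromy-free.
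\item[(iii)] $\eta$ is a constant multiple of $\eta^{(a)}_{F,G}$, with $a=k-|F|-|G|$, for some finite sets $F,G$ of positive integers.
\end{enumerate}
The pair $(F,G)$ is then unique. The polynomial eigenfunctions are the multiples of the $\hL_n$, and
\begin{equation}\label{eq:eigen}
 \hcL_{k,\eta}[\hL_n]=(r-n)\hL_n,\qquad n\in\N\setminus F.
\end{equation}
\end{theorem}
Condition (ii) depends only on $k^2$ and $\eta$, as the Schr\"odinger form \eqref{eq:U} shows. Excluding $k\in\Z_-$ therefore loses no monodromy-free potential.

Now let $a$ be real. For $n\in\N\setminus F$ define
\begin{equation}\label{eq:hn}
 h_n=\lim_{b\to a}\ \frac{\Gamma(n+b+1)}{n!}\prod_{i\in F}(n-i)\prod_{m\in G}(n+b+1+m).
\end{equation}
This limit is never zero. It is infinite exactly when $-a-1-n\in\N\setminus G$, and it is positive for large $n$. Put
\begin{gather*}
 I=\{n\in\N\setminus F: h_n\ne\infty\},\qquad \kappa=\#\{n\in I:h_n<0\},\\
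 \kappa_0=\begin{cases}\lfloor (1-k)/2\rfloor&\text{if } k<-1 \text{ and } k\notin\Z,\\ 0&\text{otherwise.}\end{cases}
\end{gather*}

\begin{theorem}\label{thm:count}
Let $a\in\R$ and the finite sets $F,G\subset\N$ be arbitrary. Let $\eta=\eta^{(a)}_{F,G}$ and $\hW=z^ke^{-z}\eta^{-2}$.
\begin{enumerate}
\item[(a)] Each zero $\xi\ne0$ of $\eta$ has multiplicity $\mu_\xi(\mu_\xi+1)/2$ for some integer $\mu_\xi\ge1$, and
\begin{equation}\label{eq:count}
 \sum_{\xi>0}\Big\lceil\frac{\mu_\xi}{2}\Big\rceil=\kappa-\kappa_0 .
\end{equation}
\item[(b)] For $n,j\in I$,
\begin{equation}\label{eq:ortho}
 \fp\int_0^\infty \hL_n\hL_j\,\hW\,dz=h_n\delta_{nj}.
\end{equation}
The path avoids the positive zeros of $\eta$ by small semicircles, on either side. The Hadamard finite part at $0$ is needed only if $\kappa_0>0$.
\item[(c)] The elements of $\operatorname{span}\{\hL_n\}_{n\in I}$ that belong to $\rL^2((0,\infty),\hW dz)$ form a subspace of codimension $\kappa$ in that span. This subspace is dense in $\rL^2((0,\infty),\hW dz)$.
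\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:list}
Fix $k>-1$. The exceptional operators $\hcL_{k,\eta}$ with $\eta\ne0$ on $[0,\infty)$ are in bijection with the pairs $(F,G)$ of finite sets of positive integers that satisfy, for $a=k-|F|-|G|$,
\[ 0<h_n<\infty\quad\text{for all } n\in\N\setminus F. \]
For each of them, $\{\hL_n\}_{n\in\N\setminus F}$ is an orthogonal basis of $\rL^2((0,\infty),\hW dz)$.
\end{corollary}
The families in this list are those of \cite{D14,DP,D21}. The point of the corollary is that there are no others.

\begin{theorem}\label{thm:simple}
For all finite sets $F,G\subset\N$, the discriminant of $\eta^{(a)}_{F,G}$ is a non-zero element of $\mathbb{Q}[a]$. Hence, except for finitely many algebraic values of $a$, all complex zeros of $\eta^{(a)}_{F,G}$ are simple. For every real $a$ outside this finite set, exactly $\kappa-\kappa_0$ of the zeros are positive.
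\end{theorem}

Since $\hL_n=\pm\eta^{(a)}_{F\cup\{n\},G}$, these results also apply to the zeros of the exceptional polynomials themselves. Negative zeros are counted by exchanging $F$ and $G$, by \eqref{eq:ids} below.

The Wronskian $\eta_{12}$ of \cite{GKM12}, with parameter $k_0$, is the case $F=\{m_1,m_2\}$, $G=\emptyset$, $a=-k_0-2$. Let $k_0>-1$ be non-integer and put $j=\lfloor k_0\rfloor+2$. Then $\Gamma(n+a+1)<0$ exactly for $n=j-1,j-3,\dots$, and $\kappa_0=\lceil j/2\rceil-1$. The right side of \eqref{eq:count} becomes
\[ \max\{0,\ m_2-\max(m_1,j)\}, \]
which vanishes precisely in the range $k_0>m_2-2$ of \cite{GKM12}. For $a>-1$, the right side of \eqref{eq:count} is the number of $n\in\N\setminus F$ that lie below an odd number of elements of $F$. For $G=\emptyset$ this is the count of \cite{GG}, now valid for every $a>-1$.

The weights in \eqref{eq:count} and the exceptional set in Theorem~\ref{thm:simple} cannot be dispensed with. For example (compare the examples in \cite{BK}),
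\[ \cW[L_1^{(5)},L_4^{(5)}]=-\tfrac18(z-6)^3(z-14),\qquad \kappa=2. \]
Exchanging $F$ and $G$ gives a system of Corollary~\ref{cor:list} whose $\eta$ has a triple zero at $-6$. Thus regularity of the weight does not force the zeros to be simple.

\section{Rational factorizations and the classification}\label{sec:fact}
In this section we prove Theorem~\ref{thm:class}. The \emph{degree} of $e^{\theta z}R(z)$, with $R$ rational, means the degree of $R$ at infinity.

\begin{lemma}\label{lem:deg}
Let $y_i=e^{\theta_iz}R_i(z)$ have degree $d_i$, with the pairs $(\theta_i,d_i)$ distinct. Then $\cW[y_1,\dots,y_N]$ is non-zero, of degree $\sum d_i-\#\{i<j:\theta_i=\theta_j\}$. Its leading coefficient depends only on the $\theta_i$, the $d_i$ and the leading coefficients of the $R_i$.
\end{lemma}
\begin{proof}
We have $\cW[y_1,\dots,y_N]=y_1\cW[Ay_2,\dots,Ay_N]$, where $Ay=y'-yy_1'/y_1$. If $\theta_i\ne\theta_1$, then $A$ preserves the degree of $y_i$ and multiplies its leading coefficient by $\theta_i-\theta_1$. Otherwise it lowers the degree by one and multiplies the leading coefficient by $d_i-d_1$. The claim follows by induction on $N$.
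\end{proof}

We work with the conjugate operator
\begin{equation}\label{eq:T}
 T=T_{k,\eta}=\eta^{-1}\,\hcL_{k,\eta}\,\eta=\cL_k+2zu'+u,\qquad u=\eta'/\eta,
\end{equation}
and write $W_k=z^ke^{-z}$. We record three elementary facts about it.

First, $2zu'+u=O(1/z)$ at infinity. So on rational functions of degree $\nu$, the operator $T$ multiplies the leading term by $-\nu$. If $\theta\ne0,1$, then $T$ raises the degree of $e^{\theta z}R(z)$ by exactly one.

Second, if $\eta$ vanishes to order $d\ge0$ at the origin, the indicial equation there is
\begin{equation}\label{eq:ind}
 \sigma(\sigma+k)=d .
\end{equation}
In particular, if $\eta(0)\neq0$ and $k\notin\Z_-$, an eigenfunction that is holomorphic at $0$ does not vanish there.

Third, the \emph{reflection} $f(z)\mapsto e^zf(-z)$ intertwines $k+1-T_{k,\eta(-z)}$ with $T_{k,\eta}$. The Wronskians satisfy
\begin{equation}\label{eq:ids}
 \eta^{(a)}_{F,G}(-z)=\pm\eta^{(a)}_{G,F}(z),\qquad
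 \eta^{(a)}_{\{0\}\cup(F+1),G}=\pm\eta^{(a+1)}_{F,G}.
\end{equation}
The first identity follows by reflecting the seeds. The second follows from $\cW[1,y_1,\dots]=\cW[y_1',\dots]$, because differentiation sends $\phi_n,\chi_m$ to the functions $-\phi_{n-1},\chi_m$ with parameter $a+1$.

Let $\phi=e^{\theta z}\teta/\eta$ be an eigenfunction of $T_{k,\eta}$ with eigenvalue $\lambda_0$, where $\theta\in\{0,1\}$ and $\teta$ is a polynomial. Put $w=\phi'/\phi$ and
\[ A[f]=f'-wf,\qquad B[g]=zg'+(k+1-z+zw)g. \]
Direct calculation gives the rational factorization
\begin{equation}\label{eq:fact}
 BA+\lambda_0=T_{k,\eta},\qquad AB+\lambda_0=T_{k+1,\teta}+\theta-1,
\end{equation}
and the formal adjointness relation
\begin{equation}\label{eq:adj}
 A[f]\,g\,W_{k+1}+f\,B[g]\,W_k=(fgW_{k+1})'.
\end{equation}

We iterate this construction along the seeds. Let $\lambda_j$ be the eigenvalue of $\varphi_j$, and let $\eta_j$ be the polynomial \eqref{eq:eta} formed from the first $j$ seeds. Let $r_j$ be the number of polynomial seeds among them, and put $T_j=T_{a+j,\eta_j}-r_j$. The $j$th factorization function is
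\[ A_{j-1}\cdots A_1[\varphi_j]=e^{\theta_jz}\eta_j/\eta_{j-1},\qquad \theta_j\in\{0,1\}, \]
and \eqref{eq:fact} gives
\begin{equation}\label{eq:chain}
 T_{j-1}=B_jA_j+\lambda_j,\qquad T_j=A_jB_j+\lambda_j,\qquad A_jT_{j-1}=T_jA_j .
\end{equation}
With $\cA=A_{r+s}\cdots A_1$ we have $\cA[L_n^{(a)}]=\hL_n/\eta$. This proves \eqref{eq:eigen} for all $a,F,G$, and hence the implication (iii)$\Rightarrow$(i). By \eqref{eq:ind} and induction on $j$, we also obtain
\begin{equation}\label{eq:nonzero}
 \eta_j(0)\ne0\quad\text{for all $j$, whenever } a\notin\Z_- .
\end{equation}

We next study the points $\xi\neq0$. Put $z=x^2/4$ and $\psi_f=z^{k/2+1/4}e^{-z/2}f$. Then $fgW_k\,dz=\psi_f\psi_g\,dx$, and $-T$ becomes $-\partial_x^2+U$ with
\begin{equation}\label{eq:U}
 U=\frac{x^2}{16}+\frac{k^2-1/4}{x^2}-\frac{k+1}{2}-2\partial_x^2\log\eta(x^2/4).
\end{equation}
Let $t=x-2\sqrt\xi$, and define $\mu=\mu_\xi\ge0$ by requiring $\eta$ to vanish at $\xi$ to order $\mu(\mu+1)/2$. Then
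\[ U=\mu(\mu+1)t^{-2}+\sum_{i\ge0}c_it^i, \]
so the exponents at $\xi$ are $-\mu$ and $\mu+1$. When $\mu$ is an integer, let $\cM_\xi$ be the space of meromorphic germs $f$ at $\xi$ such that the Laurent series of $\psi_f$ contains only the powers
\begin{equation}\label{eq:powers}
 t^{-\mu},\ t^{-\mu+2},\ \dots,\ t^{\mu-2},\ t^{\mu}\qquad\text{and}\qquad t^j,\quad j>\mu .
\end{equation}
If $\eta(\xi)\neq0$, this is the space of holomorphic germs. The next lemma is a variant of \cite[Proposition 3.3]{DG}.

\begin{lemma}\label{lem:local}
Let $\xi\neq0$ be a zero of $\eta$. Suppose that, for infinitely many $\lambda$, the equation $Tf=\lambda f$ has a meromorphic solution with a pole at $\xi$. Then $\mu$ is an integer, $T\cM_\xi\subset\cM_\xi$, and all solutions for all $\lambda$ lie in $\cM_\xi$. Moreover, $fgW_k$ has zero residue at $\xi$ for all $f,g\in\cM_\xi$.
\end{lemma}
\begin{proof}
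The pole has order $\mu$, so $\mu$ is an integer. A solution $\sum_{j\geq0} b_jt^{j-\mu}$ with $b_0=1$ satisfies
\[ j(2\mu+1-j)\,b_j=-\lambda b_{j-2}-\sum_{i\ge0}c_ib_{j-2-i}. \]
It exists if and only if the right side vanishes for $j=2\mu+1$. Suppose that $c_{2i-1}$ is the first non-zero coefficient of odd index, and that $i\le\mu$. By induction, $b_{2l}$ has degree $l$ in $-\lambda$ for $l\le\mu$, with positive leading coefficient. A second induction shows that, for $i\le l\le\mu$, the right side for $j=2l+1$ has degree $l-i$ in $-\lambda$, with leading coefficient a positive multiple of $-c_{2i-1}$. For $l=\mu$ this contradicts the hypothesis.

Hence $c_1=c_3=\dots=c_{2\mu-1}=0$. The recurrence is then solvable for every $\lambda$, with $b_1=b_3=\dots=b_{2\mu-1}=0$, so all solutions lie in $\cM_\xi$. The operator $-\partial_t^2+\mu(\mu+1)t^{-2}$ annihilates $t^{-\mu}$ and $t^{\mu+1}$, so $\cM_\xi$ is invariant. Finally, the principal part of $\psi_f\psi_g$ contains only even powers of $t$.
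\end{proof}

\begin{lemma}\label{lem:mf}
For any $k$ and $\eta$, an exceptional operator $\hcL_{k,\eta}$ is monodromy-free.
\end{lemma}
\begin{proof}
Eigenpolynomials $y$ of different degrees have different eigenvalues. By Lemma~\ref{lem:local}, it suffices to show that infinitely many of the functions $y/\eta$ have a pole at a given zero $\xi\ne0$ of $\eta$. Suppose not. Then all but finitely many of them vanish at $\xi$ to order $\mu+1$. These span a $T$-invariant subspace of finite codimension in $\eta^{-1}\cP$, whose elements have order at least $\mu+1$ at $\xi$. Having finite codimension, this subspace contains elements of every sufficiently large order. Now $T$ lowers any order $j>\mu+1$ by exactly two. Starting from $j\equiv\mu\pmod 2$, we reach an element of order $\mu$, a contradiction.
\end{proof}

It remains to prove (ii)$\Rightarrow$(iii) and the last assertions of the theorem. Assume (ii), with $\eta(0)\ne0$, and let $\ell=\deg\eta$. For $\theta\in\C$, let $\cQ_\theta$ be the space of functions $e^{\theta z}R(z)$, with $R$ rational, that are holomorphic at $0$ and lie in $\cM_\xi$ for every $\xi\ne0$. This space is $T$-invariant. Let $S_\theta\subset\Z$ be the set of degrees of its non-zero elements.

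By \eqref{eq:powers}, $\eta\cM_\xi$ is a space of holomorphic germs in which the missing orders of vanishing are
\begin{equation}\label{eq:gaps}
 0,1,\dots,\tbinom\mu2-1\qquad\text{and}\qquad \tbinom\mu2+1,\ \tbinom\mu2+3,\ \dots,\ \tbinom\mu2+2\mu-1 .
\end{equation}
There are $\mu(\mu+1)/2$ of them. So $\cQ_\theta$ consists of the functions $e^{\theta z}y/\eta$, where $y\in\cP$ is subject to $\ell$ linear conditions. These conditions are independent by Hermite interpolation. Therefore
\begin{equation}\label{eq:bal}
 \#\{\nu\in S_\theta:\nu<N\}=N\qquad\text{for all large }N.
\end{equation}
On $\cQ_0$, the operator $T$ is triangular with distinct diagonal entries. Hence $\cQ_0$ contains an eigenfunction of each degree $\nu\in S_0$, unique up to scale, with eigenvalue $-\nu$.

If $\eta=\eta^{(a)}_{F,G}$, then $\hL_n/\eta\in\cQ_0$ has degree $n-r$. By \eqref{eq:bal} and reflection,
\begin{equation}\label{eq:S}
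 S_0=(\N\setminus F)-r,\qquad S_1=(\N\setminus G)-s .
\end{equation}
This shows that the $\hL_n$ are the only eigenpolynomials, up to scale. If $0\notin F\cup G$, it also gives $r=-\min S_0$ and $s=-\min S_1$, so $(F,G)$ is unique.

\begin{lemma}\label{lem:neg}
If $\ell\ge1$, then $S_0$ or $S_1$ contains a negative integer.
\end{lemma}
\begin{proof}
If $\theta\ne0,1$, then $S_\theta+1\subset S_\theta$, and \eqref{eq:bal} forces $S_\theta=\N$. It therefore suffices to find one $\theta\in\C$ for which $S_\theta$ contains a negative integer.

The space $\eta\cM_\xi$ is the common kernel of functionals $\Lambda(g)=\sum_{i\le d}\gamma_ig^{(i)}(\xi)$ with $\gamma_d\neq0$, one for each $d$ in \eqref{eq:gaps}. Taking all zeros $\xi$ together, we obtain $\ell$ functionals. The set $S_\theta$ contains a negative integer if and only if the determinant
\[ \Delta(\theta)=\det\big(\Lambda(z^ie^{\theta z})\big)_{\Lambda,\ 0\le i<\ell} \]
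vanishes. This determinant is the Wronskian, with respect to $\theta$, of the functions $\Lambda(e^{\theta z})=e^{\xi\theta}\sum_i\gamma_i\theta^i$. By Lemma~\ref{lem:deg} and \eqref{eq:gaps}, it is an exponential times a polynomial of degree
\[ \sum_\xi(1+2+\dots+\mu_\xi)=\ell\ge1 . \]
Hence $\Delta$ has a zero.
\end{proof}

We now prove (iii) by induction on $\ell$, for all $k\notin\Z_-$ simultaneously. The case $\ell=0$ is trivial. For $\ell\geq1$, Lemma~\ref{lem:neg} and reflection allow us to assume that $\min S_0=-\rho<0$. Let $\phi=\teta/\eta\in\cQ_0$ be the eigenfunction of degree $-\rho$. Then $\deg\teta<\ell$, and $\teta(0)\ne0$ by \eqref{eq:ind}.

By \eqref{eq:fact}, for every eigenvalue but one, $A$ maps the solutions for $T_{k,\eta}$ bijectively onto those for $T_{k+1,\teta}$. By Lemma~\ref{lem:local}, $\hcL_{k+1,\teta}$ is monodromy-free. The induction hypothesis gives, after rescaling,
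\[ \teta=\eta^{(\tilde a)}_{\tilde F,G},\qquad \tilde a=k+1-\tilde r-s, \]
where $\tilde F$ and $G$ consist of $\tilde r$ and $s$ positive integers. Let $\tilde\cQ_0$ and $\tilde S_0$ refer to $T_{k+1,\teta}$. The operator $A$ maps the eigenfunction of degree $\nu\neq-\rho$ in $\cQ_0$ to an eigenfunction of degree $\nu-1$ in $\tilde\cQ_0$. By \eqref{eq:bal}, it follows that $\tilde S_0=(S_0\setminus\{-\rho\})-1$. Hence $\min\tilde S_0\geq-\rho$, and \eqref{eq:S} gives $\tilde r\le\rho$. We may therefore define
\[ F=\{1,\dots,\rho-\tilde r\}\cup(\tilde F+\rho-\tilde r+1),\qquad a=k-\rho-s,\qquad \eta^*=\eta^{(a)}_{F,G}. \]
Here $|F|=\rho$. Applying the second identity in \eqref{eq:ids} $\rho-\tilde r+1$ times shows that the polynomial $\hL_0$ belonging to $(a,F,G)$ is $\pm\teta$. So $\teta$ is an eigenfunction of both $\hcL_{k,\eta}$ and $\hcL_{k,\eta^*}$, with eigenvalue $\rho$. Equivalently, both $v=\eta$ and $v=\eta^*$ solve the linear equation
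\[ z(\teta''v-2\teta'v'+\teta v'')+(k+1-z)\teta'v+(z-k)\teta v'=\rho\,\teta v . \]
Comparing leading terms, every non-zero polynomial solution has degree $\deg\teta+\rho$. The polynomial solutions therefore form a space of dimension one, and $\eta$ is a multiple of $\eta^*$. This completes the proof of Theorem~\ref{thm:class}.

\section{Proofs of orthogonality, completeness and the zero count}\label{sec:orth}
Let $a\in\R$ and $\eta=\eta^{(a)}_{F,G}$, where $\eta$ may now vanish at the origin. Put $R=r+s$ and $f_n=\hL_n/\eta$. By \eqref{eq:eigen} and Lemmas~\ref{lem:local} and \ref{lem:mf}, the $\mu_\xi$ are integers and $f_n\in\cM_\xi$ for all $\xi\ne0$.

Let $\sigma_j=0$ if $a\notin\Z$. If $a\in\Z$, let $\sigma_j$ be the larger exponent of $T_j$ at the origin. Call a meromorphic germ at $0$ \emph{$j$-regular} if its order is at least $\sigma_j$. Let $\cQ$ be the space of $R$-regular rational functions that lie in $\cM_\xi$ for all $\xi\ne0$. Finally, let $N_\infty$ be the number of $n\in\N\setminus F$ with $h_n=\infty$.

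\begin{lemma}\label{lem:basis}
The operator $A_j$ maps $(j-1)$-regular germs to $j$-regular germs. Moreover, $\sigma_R=N_\infty$, and $\{f_n\}_{n\in I}$ is a basis of $\cQ$.
\end{lemma}
\begin{proof}
We first prove the first assertion, together with
\begin{equation}\label{eq:claim}
 \sigma_R\ge N_\infty,\qquad f_n\in\cQ\quad(n\in I).
\end{equation}
For $a\notin\Z$, all of this follows from \eqref{eq:nonzero}. So let $a\in\Z$, and put $p=\sigma_0=\max(0,-a)$.

The order $e$ of the $j$th factorization function at $0$ is an exponent of $T_{j-1}$. Let $e'$ be the other exponent. By \eqref{eq:ind}, the exponents of $T_j$ are $e$ and $e'-1$. If the factorization function is $(j-1)$-regular, then $\sigma_j=\sigma_{j-1}=e$. In this case $A_j=\partial_z-e/z+O(1)$ preserves the germs of order at least $e$. Otherwise $\sigma_j=\sigma_{j-1}-1$, and $A_j$ lowers orders by at most one. This proves the first assertion.

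For $n\ge p$, both $\phi_n$ and $\chi_n$ are $0$-regular. If $a=-p<0$, this follows from the identity
\begin{equation}\label{eq:negint}
 L_n^{(-p)}(z)=\frac{(n-p)!}{n!}(-z)^pL_{n-p}^{(p)}(z),\qquad n\geq p.
\end{equation}
For $0\le n<p$ and $m=p-1-n$, the functions $\phi_n$ and $\chi_m$ have the same eigenvalue, and
\begin{equation}\label{eq:values}
 \phi_n(0)=(-1)^n\tbinom{p-1}{n},\qquad \chi_m(0)=(-1)^m\tbinom{p-1}{n}.
\end{equation}
So $\phi_n-(-1)^{n+m}\chi_m$ vanishes at $0$, and is therefore $0$-regular. Once one of these two functions has been used as a seed, the image of the other is the image of a $0$-regular solution. This shows that $f_n\in\cQ$ for $n\in I$. It also shows that $\sigma_j$ drops at most once for each $n\in[0,p)$ with $n\in F$ or $p-1-n\in G$, and at no other step. There are $p-N_\infty$ such $n$, which proves \eqref{eq:claim}.

Write $\eta=z^d\eta^\circ$ with $\eta^\circ(0)\ne0$. The elements of $\cQ$ are the functions $z^{\sigma_R}y/\eta^\circ$, where $y\in\cP$ is subject to $\deg\eta^\circ$ independent conditions. So for large $N$, the elements of degree less than $N$ form a space of dimension $N-\sigma_R$. This space contains $N-N_\infty$ of the $f_n$ with $n\in I$, and these are independent. Together with \eqref{eq:claim}, this proves the remaining assertions.
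\end{proof}

For $j$-regular rational functions $f$ and $g$, set
\[ \langle f,g\rangle_j=\fp\int_0^\infty fg\,W_{a+j}\,dz, \]
where the path passes above the positive poles. The finite part is the constant term in the expansion of $\int_\delta^\infty$ as $\delta\downarrow0$. If $a\in\Z$, the integral converges at $0$, because \eqref{eq:ind} gives
\begin{equation}\label{eq:conv}
 2\sigma_j+a+j\ge0 .
\end{equation}
We write $\langle\cdot,\cdot\rangle$ for $\langle\cdot,\cdot\rangle_R$. By Lemma~\ref{lem:local}, this form on $\cQ$ does not depend on the side on which the path avoids the poles.

\begin{lemma}\label{lem:norms}
For $n,j\in I$ we have $\langle f_n,f_j\rangle=h_n\delta_{nj}$.
\end{lemma}
\begin{proof}
We have $(n-j)f_nf_jW_k=(W_{k+1}\cW[f_n,f_j])'$. The boundary term at $0$ does not contribute. Indeed, for $a\notin\Z$ its expansion contains only non-integer powers, and for $a\in\Z$ it has order at least $2\sigma_R+k+1>0$. This proves orthogonality.

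Next let $f$ be rational and $(j-1)$-regular, with $T_{j-1}f=-nf$. Integrating \eqref{eq:adj} with $g=A_jf$ and using \eqref{eq:chain}, we get
\begin{equation}\label{eq:rec}
 \langle A_jf,A_jf\rangle_j=(n+\lambda_j)\langle f,f\rangle_{j-1}.
\end{equation}
Again there is no boundary term: for $a\in\Z$ its order is at least $\sigma_{j-1}+\sigma_j+a+j$, which is positive by \eqref{eq:conv}.

If $n+a+1$ is not a pole of $\Gamma$, then $\langle\phi_n,\phi_n\rangle_0=\Gamma(n+a+1)/n!$. This is classical for $a>-1$ \cite{Sz}. It extends to $a\notin\Z$ by analytic continuation, and to $a\in\Z_-$ by \eqref{eq:negint}. Then \eqref{eq:rec} gives the value $h_n$.

In the remaining case, $a=-p$, $n<p$ and $m=p-1-n\in G$. Take $\chi_m$ as the first seed. Abel's formula and the leading terms at infinity give
\[ \cW[\chi_m,\phi_n]=c\,z^{p-1}e^z,\qquad c=\frac{(-1)^{n+1}}{m!\,n!}. \]
Hence $(A_1\phi_n)^2W_{a+1}=c\,(\phi_n/\chi_m)'$. By \eqref{eq:values},
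\[ \langle A_1\phi_n,A_1\phi_n\rangle_1=\frac{(-1)^m}{m!\,n!}=\lim_{b\to a}\frac{\Gamma(n+b+1)}{n!}(n+b+1+m). \]
Now apply \eqref{eq:rec} to the other seeds.
\end{proof}

This proves part (b) of Theorem~\ref{thm:count}. The basis $\{f_n\}$ is real, so from now on we may use real scalars. Let $\cH_k=\rL^2((0,\infty),W_kdz)$ and $\cQ'=\cQ\cap\cH_k$. An element $f\in\cQ$ lies in $\cQ'$ if and only if it has no positive poles and $2\operatorname{ord}_0f+k>-1$. The list \eqref{eq:powers} contains $\lceil\mu/2\rceil$ negative powers, and the requirement at $0$ amounts to $\kappa_0$ conditions. All these conditions are independent by Hermite interpolation. So the codimension of $\cQ'$ in $\cQ$ is
\[ K=\sum_{\xi>0}\lceil\mu_\xi/2\rceil+\kappa_0 . \]
On $\cQ'$, the form $\langle\cdot,\cdot\rangle$ is the inner product of $\cH_k$.

\begin{lemma}\label{lem:dense}
The space $\cQ'$ is dense in $\cH_k$. If $f\in\cQ$ and the functional $\langle f,\cdot\rangle$ is bounded on $\cQ'$, then $f\in\cQ'$.
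\end{lemma}
\begin{proof}
Let $\omega=z^N\eta$ with $N$ large. Then $\omega\cP\subset\cQ'$, and $\omega f$ is a polynomial for every $f\in\cQ$. For every $g\in\cQ+\cH_k$ we have $\int_0^\infty|g\omega|W_ke^{z/4}dz<\infty$. So the Fourier transform of $g\omega W_k$ is analytic in a strip around the real axis. Consequently, if $\int_0^\infty g\omega qW_k\,dz=0$ for all $q\in\cP$, then $g=0$ almost everywhere.

Taking $g\in\cH_k$ proves density. For the second claim, represent the bounded functional by some $h\in\cH_k$ and take $g=f-h$.
\end{proof}

It remains to show that $K=\kappa$. By Lemmas~\ref{lem:basis} and \ref{lem:norms}, $\kappa$ is the largest dimension of a negative definite subspace of $\cQ$. Such a subspace meets $\cQ'$ trivially, so $\kappa\le K$.

Conversely, let $g_1,\dots,g_K$ span a complement of $\cQ'$. Consider the image of the unit ball of $\cQ'$ under the map $g\mapsto(\langle g_i,g\rangle)_{i=1}^K$. It is a symmetric convex subset of $\R^K$. By Lemma~\ref{lem:dense}, no non-zero linear functional is bounded on it, so it is all of $\R^K$. Given $t>0$, we can therefore choose $e_j\in\cQ'$ with $\|e_j\|\le1$ and $\langle g_i,e_j\rangle=-t\delta_{ij}$. The Gram matrix
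\[ \langle g_i+e_i,\,g_j+e_j\rangle=\langle g_i,g_j\rangle+\langle e_i,e_j\rangle-2t\delta_{ij} \]
is negative definite for large $t$. Hence $\kappa\ge K$. This proves (a). Together with Lemma~\ref{lem:dense} it also proves (c), and the proof of Theorem~\ref{thm:count} is complete.

To deduce Corollary~\ref{cor:list}, let $k>-1$. By \eqref{eq:ind} and Lemma~\ref{lem:basis}, $\eta^{(a)}_{F,G}$ vanishes at $0$ to order $N_\infty(N_\infty+k)$. So it is non-zero there exactly when every $h_n$ is finite. By \eqref{eq:count}, it then has no positive zeros exactly when every $h_n$ is positive. Theorem~\ref{thm:class} gives the bijection, and parts (b) and (c) of Theorem~\ref{thm:count} give the basis property.

\section{Proof of the simplicity of the zeros}\label{sec:simple}
We regard $\eta=\eta^{(a)}_{F,G}$ as an element of $\mathbb{Q}[z,a]$, with constant leading coefficient in $z$. To prove Theorem~\ref{thm:simple}, we must show that it has no repeated factor in $\C[z,a]$. We shall see that every component of the curve $\eta=0$ meets the line $z=0$, and that no component is repeated near that line.

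\begin{lemma}\label{lem:meets}
Every irreducible factor $P(z,a)$ of $\eta$ vanishes at $(0,-p)$ for some positive integer $p$.
\end{lemma}
\begin{proof}
We claim that $\eta_j(z)/\eta_j(0)\to1$ coefficientwise as $a\to+\infty$. Assume this for $j-1$. Then the Taylor coefficients $V_l$ of the term $2zu'+u$ in $T_{a+j-1,\eta_{j-1}}$ tend to zero. By reflection we may assume that the $j$th seed is a polynomial. Then $\eta_j/\eta_{j-1}=\sum c_iz^i$ is an eigenfunction of this operator. Its eigenvalue $\lambda$ is minus its degree, and so does not depend on $a$. The recurrence
\[ (i+1)(i+a+j)\,c_{i+1}=(\lambda+i)c_i-\sum_{l=0}^{i}V_lc_{i-l} \]
shows that $c_i/c_0\to0$ for $i\ge1$. This proves the claim.

It follows that all zeros of $\eta$ tend to infinity as $a\to+\infty$. We may take $P$ monic in $z$, of positive degree. Then $P(0,a)$ is unbounded, so it has a root. By \eqref{eq:nonzero}, this root lies in $\Z_-$.
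\end{proof}

Fix an integer $p\ge1$ and a real number $\gamma>0$. Substitute $a=-p+\ve$ and $z=\ve^\gamma\zeta$, with $\ve>0$. The \emph{initial form} of a polynomial in $(z,a)$ is the coefficient of the lowest power of $\ve$. It is a polynomial in $\zeta$, and the initial form of a product is the product of the initial forms.

\begin{lemma}\label{lem:initial}
The non-zero roots of the initial form $\tau$ of $\eta$ are simple.
\end{lemma}
\begin{proof}
Let $(b)_i=b(b+1)\cdots(b+i-1)$. By Kummer's transformation, the seeds are multiples of the series
\[ \sum_{i\ge0}(b_l)_i\,e_i,\qquad e_i=\frac{z^i}{(a+1)_i\,i!},\qquad l=1,\dots,R, \]
where $b_l$ runs through $-n$ ($n\in F$) and $a+1+m$ ($m\in G$). Put $\Pi_\ve(b)=\prod_l(b-b_l)$.

Call an index $i\in\N$ \emph{low} if $i<p$, and \emph{high} otherwise. Give it the weight $\omega_i=i\gamma$ if it is low, and $\omega_i=i\gamma-1$ if it is high. Then
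\[ e_i=\ve^{\omega_i}(\beta_i+o(1))\,\zeta^i, \]
where the non-zero real number $\beta_i$ has sign $(-1)^i$ for low $i$, and $(-1)^{p-1}$ for high $i$. Write $i\prec j$ if $\omega_i<\omega_j$, or if $\omega_i=\omega_j$ and $i<j$. Let $J$ be the set of those $j$ for which $(b)_j$ is not congruent modulo $\Pi_0$ to a combination of the $(b)_i$ with $i\prec j$. Then $\{(b)_i\}_{i\in J}$ is a basis of $\C[b]/(\Pi_0)$.

\smallskip
\emph{Step 1: $J=[0,x)\cup[p,p+y)$, where $x\le p$ and $x+y=R$.}
Multiplication by a linear polynomial sends $(b)_i$ into the span of $(b)_i$ and $(b)_{i+1}$. Also $\omega_{i+1}\le\omega_i+\gamma$, with equality unless $i=p-1$. So if $j\ne p-1$ and $i\prec j$, both $i$ and $i+1$ precede $j+1$. Multiplying a congruence for $(b)_j$ by $b+j$ now shows that $j\notin J$ implies $j+1\notin J$, provided $j\neq p-1$.

\smallskip
\emph{Step 2: $\omega_i-\omega_j<1$ whenever $i\in J$ and $j\notin J$.}
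If $i<j$, then $\omega_i-\omega_j\le1-(j-i)\gamma<1$. Otherwise $i$ is high and $j$ is low, so that $x\le j<p$ and $x<R$. Since $x\notin J$, some non-zero multiple of $\Pi_0$ is a combination of $(b)_x$ and of the $(b)_l$ with $l\prec x$. Its degree $N$ satisfies $N\ge R>x$ and $N\prec x$, so $N$ is high. Thus $N\ge\max(p,R)$ and $(N-x)\gamma\le1$. It follows that
\[ i-j\le p+y-1-x<p+R-2x\le2(N-x)\le 2/\gamma, \]
and so $\omega_i-\omega_j=(i-j)\gamma-1<1$.

\smallskip
\emph{Step 3: the limit of the span of the seeds.}
For small $\ve$ we can write
\[ (b)_j\equiv\sum_{i\in J}c_{ij}(\ve)\,(b)_i \pmod{\Pi_\ve}, \]
with $c_{ij}$ analytic at $\ve=0$. For $j\notin J$, we have $c_{ij}(0)=0$ unless $i\prec j$. Substituting $b=b_l$ shows that the seeds span the same space as the series
\[ Y_i=e_i+\sum_{j\notin J}c_{ij}(\ve)\,e_j,\qquad i\in J. \]
Let $\ve\to0$ in $\ve^{-\omega_i}Y_i$, coefficientwise in $\zeta$. The terms with $\omega_j>\omega_i$ disappear. So do those with $\omega_j<\omega_i$, by Step 2, because for them $c_{ij}=O(\ve)$. The limits $\bar Y_i$ are linearly independent, so $\tau$ is a constant multiple of their Wronskian.

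The limit $\bar Y_i$ is the monomial $\beta_i\zeta^i$, unless all of the following hold: $M=1/\gamma$ is an integer, $i$ is low, $i+M$ is high, $i+M\notin J$, and $c_{i,i+M}(0)\ne0$. If there is no such $i\in J$, then $\tau$ is a monomial and we are done. Otherwise let $i_0$ be the least one, and put $c=c_{i_0,i_0+M}(0)$. For $i=i_0$ we have
\[ (b)_{i+M}\equiv c\,(b)_i+\text{terms of weight less than }\omega_i \pmod{\Pi_0}. \]
Multiplying by $b+i+M$ and using induction, the same congruence holds for all $i$ in $E=[i_0,x)$. Hence
\[ \bar Y_i=\beta_i\zeta^i+c\,\beta_{i+M}\zeta^{i+M}\quad(i\in E),\qquad \bar Y_i=\beta_i\zeta^i\quad(i\in J\setminus E). \]

\smallskip
\emph{Step 4: the Wronskian of the limits.}
Let $q_j$, $j\in J$, be the Lagrange interpolation polynomials for the nodes $J$. They form a basis of the polynomials of degree less than $R$. So, up to a constant and a power of $\zeta$, the Wronskian equals $\det\big(q_j(\zeta\partial_\zeta)\bar Y_i\big)$. Up to the same kind of factor, this is
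\[ \det(1+c\,\zeta^MC),\qquad C_{ij}=\frac{\beta_{i+M}}{\beta_i}\cdot\frac{\prod_{l\in J}(i+M-l)}{(i+M-j)\prod_{l\in J\setminus\{j\}}(j-l)},\qquad i,j\in E. \]
For $i\in E$ we have $i+M>\max J$, so the product in the numerator is positive. The sign of $\beta_{i+M}/\beta_i$ alternates with $i$, and the sign of the product in the denominator alternates with $j$. Therefore $\pm C$ is similar to a matrix
\[ C'=\Big(\frac{u_iv_j}{i+M-j}\Big)_{i,j\in E},\qquad u_i,v_j>0. \]
By Cauchy's determinant formula, every $n\times n$ minor of $C'$ is non-zero, with sign $(-1)^{n(n-1)/2}$. By the Cauchy--Binet formula, all minors of $(C')^2$ are positive. The Gantmacher--Krein theorem \cite{GK} states that a matrix whose minors are all positive has distinct positive eigenvalues. Hence $C$ has distinct non-zero eigenvalues, and $\det(1+c\,\zeta^MC)$ has simple roots.
\end{proof}

Now suppose that $P^2$ divides $\eta$, with $P$ irreducible, and take $p$ from Lemma~\ref{lem:meets}. Then $P(0,-p)=0$, while neither $P(0,a)$ nor $P(z,-p)$ vanishes identically. So the Newton polygon of $P$ at $(0,-p)$ has an edge of negative slope. For the corresponding $\gamma>0$, the initial form of $P$ is not a monomial, and therefore has a non-zero root. This is a multiple root of $\tau$, contradicting Lemma~\ref{lem:initial}.

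Thus $\eta$ is squarefree, and its discriminant with respect to $z$ is a non-zero polynomial in $a$. The last assertion of Theorem~\ref{thm:simple} follows from \eqref{eq:count}.

\section{Summary and conclusions}
Every exceptional Laguerre operator comes from a Wronskian indexed by two finite sets. In contrast with the Jacobi case, no continuous families appear at integer parameters. The signs of the constants $h_n$ determine the weighted number of positive zeros for every real parameter, and in particular they decide regularity. Every regular system is complete.

One question remains open. Theorem~\ref{thm:simple} shows that multiple zeros occur for only finitely many values of the parameter, but it does not identify these values. In particular, it does not decide Veselov's conjecture, which concerns half-integer values of $a$.

\end{document}
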